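# Degenerate multi-solitons on periodic backgrounds in the sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of $N$-fold degenerate kinks and breathers of the sine-Gordon equation on an arbitrary smooth spatially periodic background. The result holds for every $N$ and every spectral parameter outside the spectrum of the background. It is uniform in space and needs no finite-gap or stability assumption. At regular spectral parameters the solution separates into $N$ one-solitons with explicit logarithmic displacements, which reduce on the vacuum to the formula of Cen, Correa and Fring. At critical points of the soliton velocity this law fails. The solution then separates into clusters, which split on the scale $\ln\ln|T|$, while a central cluster stays bound for all time. For kinks on cnoidal waves we locate the critical points and show that these phenomena do occur.

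## 1. Introduction

When the spectral parameters of a multi-soliton coalesce, its constituents acquire a common speed and drift apart only logarithmically in time. This was first seen for the nonlinear Schrödinger equation [1, 2], and multiple-pole solutions of the sine-Gordon equation

$$
\phi_{xt}=\sin\phi,\qquad x=\tfrac12(X+T),\quad t=\tfrac12(X-T),\tag{1.1}
$$

were studied in [3]. Cen, Correa and Fring [4] constructed the $N$-fold degenerate kink $\phi_{N\alpha}$ on the vacuum. From computations for individual $N$ they inferred that its constituents are displaced from the line $x=vt$ by

$$
\Delta_{k,l}(t)=\frac1\alpha\ln\Big[\frac{l!}{k!}\,(4\alpha|vt|)^{k-l}\Big],\qquad k+l=N-1,\quad v=-1/\alpha^2,\tag{1.2}
$$

where we have relabelled their indices. The same expression occurs for the Korteweg-de Vries equation, with $v=\alpha^2$, and they conjectured that it is universal. They also presented degenerate solutions on a cnoidal wave that show no displacement.

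On the vacuum, rigorous asymptotics for arbitrary order are due to Schiebold, both for (1.1) [5] and for the nonlinear Schrödinger equation [6]. On elliptic backgrounds, single kinks and their velocities were analysed by Katsinis, Mitsoulas and Pastras [7], multi-solitons were constructed in [8, 9], and band-edge solutions in [10]. For related equations, the decomposition of multi-solitons with distinct velocities on elliptic waves is given in [11, 12]. We know of no displacement law for arbitrary degeneracy on a non-constant periodic background.

Here we derive such a law for every smooth spatially periodic background. A kink with spectral parameter $\alpha$ has an inverse width $p(\alpha)$ and, as we prove, a mean velocity $v(\alpha)$ in the coordinates $X,T$. If $v'(\alpha)\neq0$, the $N$-fold degenerate kink separates into $N$ one-kinks with displacements

$$
\Delta_{k,l}(T)=\frac1{p(\alpha)}\ln\Big[\frac{l!}{k!}\,\big(2\alpha\,p(\alpha)\,|v'(\alpha)T|\big)^{k-l}\Big],\qquad k+l=N-1.\tag{1.3}
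$$

Thus the law is governed by the derivative of the velocity. The velocity itself appears in (1.2) because $2\alpha^2|v'|=4\alpha|v|$ when $|v|=\alpha^{\pm2}$. We also obtain the law for breathers, and the different law that holds when $v'(\alpha)=0$. All of these follow from one estimate, (4.3), which is our main result.

In section 2 we control the Floquet solutions of the background uniformly in time. In section 3 we construct the degenerate solutions and their constituents. The displacements are derived in section 4 and evaluated for cnoidal waves in section 5. Auxiliary computations are collected in the appendix.

## 2. Floquet solutions from periodic backgrounds

Throughout, $\phi^{(0)}$ is a smooth real solution of (1.1) on $\mathbb R^2$ such that $e^{i\phi^{(0)}}$ has period $L$ in $X$. Fields are compared modulo $2\pi$. As in [4] we use the linear system

$$
\Psi_x=U\Psi,\quad \Psi_t=V\Psi,\qquad U=\frac i2\phi^{(0)}_x\sigma_3+\frac\lambda2\sigma_1,\quad V=\frac1{2\lambda}e^{i\phi^{(0)}\sigma_3}\sigma_1,\tag{2.1}
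$$

with Pauli matrices $\sigma_i$. It has the two symmetries

$$
\Psi(\lambda)\mapsto\sigma_3\Psi(-\lambda),\qquad \Psi(\lambda)\mapsto\sigma_1\overline{\Psi(\bar\lambda)}.\tag{2.2}
$$

Write $y=(X,T)$, let $\Phi(y)$ be the fundamental matrix with $\Phi(0)=1$, and put $M(\lambda)=\Phi(L,0)$. Then $\det\Phi=1$ and $\Phi(X+L,T)=\Phi(X,T)M$.

We call $\alpha$ *admissible* if $\operatorname{Re}\alpha>0$ and $\operatorname{tr}M(\alpha)\notin[-2,2]$, that is, if $\alpha$ lies outside the spectrum. Near such a point let $u_+$ and $u_-$ be nowhere vanishing holomorphic eigenvectors of $M$, for the eigenvalues of modulus greater and less than one respectively. We claim the following.

*There are holomorphic functions $p,q$ on a disc around $\alpha$, with $\operatorname{Re}p>0$, such that*

$$
\Psi_\pm:=\Phi u_\pm=e^{\pm\theta/2}\chi_\pm,\qquad \theta=p(\lambda)X+q(\lambda)T,\tag{2.3}
$$

*where the matrix $\chi=(\chi_+,\chi_-)$ and its inverse are bounded uniformly in $(X,T)\in\mathbb R^2$ and in $\lambda$.*

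For regular finite-gap solutions this is the familiar form of the Baker-Akhiezer function [13]. A general background need not be quasi-periodic in $T$, and we argue instead with the maximum principle.

Let $\lambda$ lie in the right half-plane $\mathbb H$. Taking the Hermitian parts of $U$ and $V$, every nonzero solution of (2.1) satisfies

$$
|\partial_x\ln|\Psi||\le\tfrac12\operatorname{Re}\lambda,\qquad |\partial_t\ln|\Psi||\le\tfrac12\operatorname{Re}\lambda^{-1}.\tag{2.4}
$$

Hence $\|\Phi(y)M\Phi(y)^{-1}\|\le e^{B}$ for all $y$, where $B=\frac L4\operatorname{Re}(\lambda+\lambda^{-1})$ is harmonic.

The set $Z\subset\mathbb H$ on which $\operatorname{tr}M=\pm2$ is discrete. For $\lambda\notin Z$ let $\mu$ be either eigenvalue of $M$, and let $u,u'$ be eigenvectors for $\mu,\mu^{-1}$ with $\det(u,u')=1$. Since $(M-\mu^{-1})w=(\mu-\mu^{-1})\det(w,u')\,u$ for every vector $w$,

$$
\|\Phi(y)(M-\mu^{-1})\Phi(y')^{-1}\|=|\mu-\mu^{-1}|\,|\Phi(y)u|\,|\Phi(y')u'|.\tag{2.5}
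$$

Setting $y'=y$ gives the upper bound in

$$
1\le s(y):=|\Phi(y)u|\,|\Phi(y)u'|\le C_0:=\frac{2e^B}{|\mu-\mu^{-1}|},\tag{2.6}
$$

and the lower bound follows from $\det\Phi=1$.

Put $h(y)=\ln(|\Phi(y)u|/|u|)$, and let a subscript $n\in\mathbb Z$ denote evaluation at $y=(0,nL)$. This point has the same $x$ as $(nL,0)$ and the same $t$ as $(-nL,0)$. Since $h(\pm nL,0)=\pm n\ln|\mu|$, (2.4) gives

$$
\big|h_n-n\ln|\mu|\big|\le\tfrac12|n|L\operatorname{Re}\lambda^{-1},\qquad \big|h_n+n\ln|\mu|\big|\le\tfrac12|n|L\operatorname{Re}\lambda.\tag{2.7}
$$

For fixed $n,n'$, the defect $\mathcal D(\mu)=h_{n+n'}-h_n-h_{n'}$ therefore obeys

$$
|\mathcal D(\mu)|\le(|n|+|n'|)\,L\,\min(\operatorname{Re}\lambda,\operatorname{Re}\lambda^{-1}).\tag{2.8}
$$

The right-hand side tends to zero at every boundary point of $\mathbb H$, including $0$ and $\infty$.

To remove the dependence on $n,n'$ we introduce

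$$
F(\lambda)=\tfrac14e^{-2B}\max_\mu\ \big\|\Phi_{n+n'}(M-\mu^{-1})\Phi_n^{-1}\big\|\ \big\|(M-\mu^{-1})\Phi_{n'}^{-1}\big\|,
$$

where the maximum is over the two eigenvalues. By (2.5),

$$
F=C_0^{-2}\,s_ns_{n'}\max_\mu e^{\mathcal D(\mu)}\qquad\text{on }\mathbb H\setminus Z.\tag{2.9}
$$

The logarithm of the norm of a holomorphic matrix is subharmonic, so $\ln F$ is subharmonic off $Z$. It is bounded above near each point of $Z$, so these singularities are removable. By (2.6), (2.8) and (2.9), $\limsup\ln F\le0$ at the whole boundary of $\mathbb H$. The maximum principle gives $F\le1$, that is,

$$
e^{\mathcal D(\mu^{\pm1})}\le C_0^2/(s_ns_{n'}).
$$

We also have $e^{\mathcal D(\mu)}e^{\mathcal D(1/\mu)}=s_{n+n'}s_0/(s_ns_{n'})$. As $s\ge1$, it follows that

$$
|h_{n+n'}-h_n-h_{n'}|\le2\ln C_0\qquad\text{for all }n,n'\in\mathbb Z.\tag{2.10}
$$

By (2.10) and telescoping, $\lim_{i\to\infty}2^{-i}h_{2^in}$ exists, is additive in $n$, and differs from $h_n$ by at most $2\ln C_0$. Thus

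$$
|h_n-nh_\infty(\lambda)|\le2\ln C_0
$$

for a function $h_\infty$. Choose $u$ locally holomorphic. Then $h_\infty$ and $-h_\infty$ are locally uniform limits, as $n\to+\infty$, of the subharmonic functions $n^{-1}\ln|\Phi_{\pm n}u|$. Hence $h_\infty$ is harmonic.

Now take $u=u_+$, and choose holomorphic $p,q$ with

$$
\operatorname{Re}p=\tfrac2L\ln|\mu|,\qquad \operatorname{Re}q=\tfrac2Lh_\infty.\tag{2.11}
$$

Since $h(jL,nL)=j\ln|\mu|+h_n$, the difference $h-\frac12\operatorname{Re}\theta$ is bounded on $(L\mathbb Z)^2$. By (2.4) it is bounded on $\mathbb R^2$. So $|\chi_+|$ is bounded above and below, and $\chi_-$ is bounded by (2.6). Finally $\det\chi=\det(u_+,u_-)$, so $\chi^{-1}$ is bounded too. This proves (2.3).

For real $\alpha$ we take $u_\pm$ invariant under the second symmetry in (2.2). The same symmetry allows us to take $p,q$ real on the real axis.

## 3. Degenerate multi-solitons from Darboux matrices

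We use the standard dressing construction, see e.g. [14], in a form in which the soliton data range over a compact set. Uniform control of dressing at multiple eigenvalues is also central to [15].

### 3.1 The Darboux matrix

Fix an admissible $\alpha$. Let $\varpi(\lambda)=\lambda-\alpha$ if $\alpha$ is real (kinks), and $\varpi(\lambda)=(\lambda-\alpha)(\lambda-\bar\alpha)$ otherwise (breathers). Put

$$
d=N\deg\varpi,\qquad \Pi(\lambda)=[\varpi(\lambda)\varpi(-\lambda)]^N,\qquad z=(-1)^{\deg\varpi}\frac{\varpi(\lambda)}{\varpi(-\lambda)}.\tag{3.1}
$$

Then $z$ is a local coordinate at $\alpha$. For kinks it is $z=(\lambda-\alpha)/(\lambda+\alpha)$. Functions holomorphic at $\alpha$ define elements of the ring $R=\mathbb C[z]/(z^N)$, which we equip with the Euclidean norm of the coefficients.

A *datum* is an $R$-submodule $\mathcal S\subset R^2$ of complex dimension $N$. For real $\alpha$ we require it to be invariant under the second symmetry in (2.2). The symmetries carry $\mathcal S$ to the other zeros of $\Pi$. We write $\operatorname{dist}(\mathcal S,\mathcal S')$ for the largest distance from a unit vector of $\mathcal S'$ to $\mathcal S$. This is the usual gap metric on the Grassmannian.

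*For each datum there is a unique matrix polynomial $D(\lambda)=(\lambda\sigma_1)^d+\text{lower powers}$ that annihilates $\mathcal S$ and its images under (2.2). It satisfies*

$$
\det D=\Pi,\qquad D(0)=\operatorname{diag}(\delta,\bar\delta),\qquad|\delta|=|\alpha|^d,\tag{3.2}
$$

*and $\delta$ is a Lipschitz function of $\mathcal S$.*

To see this, note that in a suitable basis of $R^2$ the datum is generated by $(z^a,0)$ and $(0,z^b)$ with $a+b=N$. Therefore $\mathcal S$ consists of exactly those $f'$ with $\det(f',f)=0$ for all $f\in\mathcal S$.

Let $\varrho,\varrho'$ be polynomial row vectors that annihilate $\mathcal S$ and its images. The condition on $\varrho'$ at $-\bar\alpha$ says that $\det(\varrho'(-\bar\lambda)^\dagger,f)=0$ for all $f\in\mathcal S$. Hence $\varrho'(-\bar\lambda)^\dagger\in\mathcal S$, and $\varrho$ annihilates it. The same holds at every zero of $\Pi$, so

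$$
\Pi(\lambda)\ \text{ divides }\ \varrho(\lambda)\varrho'(-\bar\lambda)^\dagger.\tag{3.3}
$$

If $\varrho=\varrho'$ has degree less than $d$, this product must vanish. It equals $|\varrho|^2$ on the imaginary axis, so $\varrho=0$.

Since $\mathcal S$ is a module, a row $\varrho$ annihilates it as soon as the coefficient of $z^{N-1}$ in $\varrho f$ vanishes for all $f\in\mathcal S$. Each row of $D$ is thus subject to $2d$ linear conditions on $2d$ unknowns. We have just seen that the homogeneous system has only the zero solution, so $D$ exists and is unique.

Uniqueness gives $D(\lambda)=\sigma_3D(-\lambda)\sigma_3=\sigma_1\overline{D(\bar\lambda)}\sigma_1$, and (3.3) gives $D(\lambda)D(-\bar\lambda)^\dagger=\Pi(\lambda)$. The form of the generators shows that $\Pi$ divides $\det D$. These facts imply (3.2).

The linear conditions make sense for every $N$-dimensional subspace and depend smoothly on it. So $\delta$ extends smoothly to a neighbourhood of the compact set of data in the Grassmannian, and is Lipschitz on that set.

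If the datum evolves as $\mathcal S(y)=\Phi(y)\mathcal S(0)$, then

$$
\phi=\phi^{(0)}+2\arg\delta\tag{3.4}
$$

is a smooth real solution of (1.1). When $\mathcal S=R\Psi$ for a seed $\Psi=(\psi,\varphi)^{\mathsf T}$, it is the Darboux-Crum solution used in [4],

$$
\phi_{N\alpha}=\phi^{(0)}-2i\ln\frac{W[\varphi,\partial_\lambda\varphi,\dots,\partial_\lambda^{N-1}\varphi]}{W[\psi,\partial_\lambda\psi,\dots,\partial_\lambda^{N-1}\psi]}\bigg|_{\lambda=\alpha}.\tag{3.5}
$$

Here $W$ is the Wronskian in $x$. For breathers it also contains the corresponding $N$ functions at $\bar\alpha$. Both statements are verified in the appendix.

From now on the seed is $\Psi=\Psi_++\Psi_-$. As the normalization of $u_\pm$ is free, this covers every holomorphic seed (invariant, if $\alpha$ is real) that is not a pure Floquet solution at $\alpha$.

### 3.2 The constituents

For integers $a,b\ge0$ with $r=N-a-b\ge0$, and for $G\in R$, define

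$$
\mathcal K_{a,b}(G)=R\,(z^aG,\,z^b)+R\,(z^{N-b},\,0).\tag{3.6}
$$

This module has dimension $N$ and depends only on $G$ modulo $z^r$. If $G$ is a unit, exchanging the two components turns it into $\mathcal K_{b,a}(G^{-1})$.

Let $\phi_{a,b}[G]$ be the solution (3.4) with datum

$$
(\Psi_+,\Psi_-)\,\mathcal K_{a,b}(G)=\chi\,\mathcal K_{a,b}(Ge^{\theta}),
$$

where $G$ has real coefficients if $\alpha$ is real. In particular $\phi_{N\alpha}=\phi_{0,0}[1]$.

By (2.3) and Cauchy's estimates, $\chi^{\pm1}$ act on $R^2$ with uniformly bounded norms. So if $\phi,\phi'$ have data $\chi\mathcal K,\chi\mathcal K'$ at some point, then at that point

$$
|e^{i\phi}-e^{i\phi'}|\le C\operatorname{dist}(\mathcal K,\mathcal K'),\tag{3.7}
$$

with $C$ independent of $X,T,\mathcal K,\mathcal K'$.

These solutions have a simple meaning. Let $D_1$ be the Darboux matrix, with $a+b$ in place of $N$, of the datum generated by $z^a\Psi_+$ and $z^b\Psi_-$. This datum is periodic in $X$, so it produces a periodic solution $\phi^{(0)}_{a,b}$. Its Floquet solutions are

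$$
\tilde\Psi_+=z^{-b}D_1\Psi_+,\qquad \tilde\Psi_-=z^{-a}D_1\Psi_-,
$$

which are holomorphic and, by (3.2), independent. If $D_2$ is the matrix of order $r$ for the seed $G\tilde\Psi_++\tilde\Psi_-$, then $D_2D_1$ annihilates the datum of $\phi_{a,b}[G]$. By uniqueness, $\phi_{a,b}[G]$ is an $r$-fold degenerate soliton on the periodic background $\phi^{(0)}_{a,b}$. For $r=0$ it is that background.

For $r=1$ we may take $G$ to be a nonzero number. By (3.6) and (3.7), $\phi_{a,b}[G]$ differs from $\phi^{(0)}_{a+1,b}$ by $O(|Ge^{\theta(\alpha)}|)$, and from $\phi^{(0)}_{a,b+1}$ by $O(|Ge^{\theta(\alpha)}|^{-1})$. It is therefore a one-soliton that stays exponentially localized, for all time, around its *centre line*

$$
X=vT-\frac{\ln|G|}{\beta},\qquad \beta:=\operatorname{Re}p(\alpha),\quad v:=-\frac{\operatorname{Re}q(\alpha)}{\operatorname{Re}p(\alpha)}.\tag{3.8}
$$

Its *displacement* is $-\beta^{-1}\ln|G|$.

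## 4. Time-dependent displacements

Put $Y=X-vT$. The function $q+vp$ is purely imaginary at $\alpha$ and is not constant (see the appendix). Hence

$$
\theta=p(\lambda)Y+i\omega T+Tz^mg(z),\qquad \gamma:=g(0)\ne0,\tag{4.1}
$$

with $\omega\in\mathbb R$ and an integer $m\ge1$. We call $\alpha$ *regular* if $m=1$ and *critical* otherwise. For real $\alpha$, the number $m-1$ is the order of vanishing at $\alpha$ of the derivative of $v(\lambda)=-q/p$. So critical values are isolated among the admissible real ones.

Write $N=nm+\rho$ with $0\le\rho<m$. For each integer $j$ with $|j|\le n$ there is exactly one pair $k,l\ge0$ with $l-k=j$ and $k+l\in\{n-1,n\}$. Define

$$
c_j=(-1)^k\frac{k!}{l!},\qquad (a_j,b_j,r_j)=\begin{cases}(ml,\ mk,\ \rho),&k+l=n,\\ (ml+\rho,\ mk+\rho,\ m-\rho),&k+l=n-1.\end{cases}\tag{4.2}
$$

Then $a_j+b_j+r_j=N$ and $\sum_jr_j=N$.

Let $\eta_j=\beta Y+j\ln|T|$, and let $I_j$ be the interval of $X$ on which $|\eta_j|\le\frac12\ln|T|$. We extend $I_n$ to $-\infty$ and $I_{-n}$ to $+\infty$, so that these intervals cover the line. Our main result is the following.

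*For every smooth periodic background, every admissible $\alpha$ and every $N$, as $T\to\pm\infty$,*

$$
\phi_{N\alpha}=\phi_{a_j,b_j}\big[c_jT^jg^j\big]+O\big(|T|^{-1/2}\ln^{2N}|T|\big)\qquad\text{uniformly for }X\in I_j,\ |j|\le n.\tag{4.3}
$$

*Where $\eta_j$ stays bounded, the factor $|T|^{-1/2}$ may be replaced by $|T|^{-1}$.*

On the right of (4.3), the exact solution $\phi_{a_j,b_j}[G]$ is evaluated at $(X,T)$ with the indicated value of $G$. The interval $I_j$ thus contains a cluster of $r_j$ solitons.

### 4.1 Clusters from Padé approximants

We derive (4.3) from an estimate for the modules (3.6). It will be used twice, so we allow general $a,b$ and form $n$, $\rho$ and (4.2) with $r=N-a-b$ in place of $N$.

*Let $g$ be a fixed unit of $R$, and let $H$ be a unit with $\|H^{\pm1}\|\le A$. Let $\nu\in\mathbb C\setminus\{0\}$, let $\tau$ be real with $|\tau|\ge1$, and put $\nu_j=\nu\tau^j$. Then, with $C$ depending only on $N,m,g$,*

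$$
\operatorname{dist}\Big(\mathcal K_{a,b}\big(\nu He^{\tau z^mg}\big),\ \mathcal K_{a+a_j,\,b+b_j}\big(c_j\nu_jHg^j\big)\Big)\le\frac{CA^2}{|\tau|}\max\big(|\nu_j|,|\nu_j|^{-1}\big).\tag{4.4}
$$

*If $j=n$ and $|\nu_j|\le1$, or if $j=-n$ and $|\nu_j|\ge1$, the maximum may be replaced by the minimum.*

Call the two modules $\mathcal K$ and $\mathcal K'$, and note that $A\ge1$. Exchanging components replaces $(a,b,\nu,H,\tau,j)$ by $(b,a,\nu^{-1},H^{-1},-\tau,-j)$, because $c_{-j}=(-1)^j/c_j$. We may therefore assume $|\nu_j|\le1$.

The Padé polynomials of the exponential [16],

$$
P(\xi)=\sum_{i=0}^l\binom li(k+l-i)!\,\xi^i,\qquad Q(\xi)=\sum_{i=0}^k\binom ki(k+l-i)!\,(-\xi)^i,
$$

have leading terms $k!\,\xi^l$ and $l!\,(-\xi)^k$. They satisfy (see the appendix)

$$
Q(\xi)e^\xi-P(\xi)=O(\xi^{k+l+1}).\tag{4.5}
$$

Set $\xi=\tau z^mg$. Let $\rho_j=0$ if $k+l=n$, and $\rho_j=\rho$ otherwise. In both cases $\rho_j+m(k+l+1)\ge r$, so (4.5) shows that

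$$
f_j:=z^{\rho_j}\big(z^a\nu HP(\xi),\ z^bQ(\xi)\big)\in\mathcal K.
$$

The module $\mathcal K'$ has the generators

$$
w_1=\big(z^{a+a_j}c_j\nu_jHg^j,\ z^{b+b_j}\big),\qquad w_2=\big(z^{N-b-b_j},\ 0\big).
$$

Dividing $f_j$ by the unit $l!\,(-\tau g)^k$ gives an element of $\mathcal K$ of the form

$$
w_1+\Big(O\big(A|\nu_j|/|\tau|\big),\ O\big(1/|\tau|\big)\Big).\tag{4.6}
$$

Suppose $j<n$, and let $k',l'$ be the pair belonging to $j+1$. From (4.2) we have $a_{j+1}+b_j=r$. Dividing $f_{j+1}$ by the unit $\nu H\,k'!\,(\tau g)^{l'}$ therefore gives an element of $\mathcal K$ of the form

$$
w_2+\Big(O\big(1/|\tau|\big),\ O\big(A/|\nu_j\tau|\big)\Big).\tag{4.7}
$$

Any unit vector of $\mathcal K'$ equals $\pi_1w_1+\pi_2w_2$, with polynomials of degrees $\deg\pi_1<N-b-b_j$ and $\deg\pi_2<b+b_j$. Its second component gives $\|\pi_1\|\le1$, and its first then gives $\|\pi_2\|\le CA$. Together with (4.6) and (4.7), this proves (4.4) for $j<n$.

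For $j=n$ we have $k=0$ and $b_j=0$. Then $Q$ is constant, so the second error term in (4.6) is absent, and $w_2$ lies in $\mathcal K$ exactly. The distance is at most $CA|\nu_j|/|\tau|$. This completes the proof of (4.4).

To obtain (4.3), we take

$$
a=b=0,\qquad\tau=T,\qquad\nu=e^{\theta(\alpha)},\qquad H=e^{(p(\lambda)-p(\alpha))Y}.
$$

Then $|\nu_j|=e^{\eta_j}$, and we can choose $A=C(1+|Y|)^{N-1}$. By (4.1), $\mathcal K=\mathcal K_{0,0}(e^\theta)$. Since $r_j\le m$, we have $\nu H\equiv e^\theta$ modulo $z^{r_j}$, so $\mathcal K'=\mathcal K_{a_j,b_j}(c_jT^jg^je^\theta)$.

Where $|\eta_j|\le\frac12\ln|T|$ we have $|Y|\le C\ln|T|$, and (4.4) is at most $C|T|^{-1}e^{|\eta_j|}\ln^{2N}|T|$. On the two remaining half-lines the improved bound gives

$$
C|T|^{-1}\big(\ln|T|+|\eta_j|\big)^{2N}e^{-|\eta_j|}\le C|T|^{-1}\ln^{2N}|T|.
$$

Now (3.7) yields (4.3).

### 4.2 Displacements at regular spectral parameters

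For $m=1$ we have $n=N$ and $\rho=0$. The $N+1$ intervals with $k+l=N$ carry periodic backgrounds. Each of the $N$ intervals with $k+l=N-1$ carries a one-soliton with $G=c_j(\gamma T)^{l-k}$. By (3.8) we conclude:

*At a regular $\alpha$, the solution $\phi_{N\alpha}$ separates into $N$ one-kinks or one-breathers with displacements*

$$
\Delta_{k,l}(T)=\frac1\beta\ln\Big[\frac{l!}{k!}|\gamma T|^{k-l}\Big],\qquad\gamma=\frac{q'(\alpha)+vp'(\alpha)}{z'(\alpha)},\qquad k+l=N-1.\tag{4.8}
$$

For kinks, $z'(\alpha)=1/(2\alpha)$ and $q'+vp'=-pv'$, which gives (1.3).

Let us compare this with the vacuum formulae. There $\theta=\lambda x+t/\lambda$, and the seed of [4] corresponds to $\Psi_+=e^{\theta/2}(1,1)^{\mathsf T}$ and $\Psi_-=ie^{-\theta/2}(1,-1)^{\mathsf T}$. For real $\alpha$,

$$
D_1=\tfrac12\big((\lambda+\alpha)\sigma_1\big)^{a+b}\big[z^b(1+\sigma_1)+z^a(1-\sigma_1)\big].
$$

Hence $\tilde\Psi_\pm$ equal $\Psi_\pm$ up to signs and a common factor. The constituents are $\pm4\arctan(|G|e^{\theta(\alpha)})$, and the centre line is the locus $\phi=\pi$ tracked in [4]. We find $\gamma=4\alpha/(1+\alpha^2)$, so that $|\gamma T|\sim4|t|/\alpha$ along the centre lines. Solving for $x$ at fixed $t$ gives (1.2).

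For a vacuum breather with $\alpha=(\vartheta-i)/\sqrt{1+\vartheta^2}$ we find $v=0$, $\beta=\vartheta/\sqrt{1+\vartheta^2}$ and $|\gamma T|\sim4\vartheta^2|t|/\sqrt{1+\vartheta^2}$. For $N=2$ this reproduces the envelope displacement computed in [4].

### 4.3 Displacements at critical spectral parameters

Let $m\ge2$ and $N\ge2$. The outermost nonempty clusters have $|j|=\lceil N/m\rceil-1<N-1$. So even the leading growth in (4.8) is no longer correct.

The central cluster has $G=c_0=\pm1$, and its datum is $\chi\,\mathcal K_{a_0,b_0}(\pm e^{p(\lambda)Y+i\omega T})$. By (3.7) it approaches periodic backgrounds exponentially as $Y\to\pm\infty$, uniformly in $T$. *Its $r_0$ solitons therefore never separate.* For $N\le m$ this cluster is $\phi_{N\alpha}$ itself.

For the other clusters, suppose that $p'(\alpha)\ne0$ and write $p(\lambda)-p(\alpha)=z\tilde g(z)$, with $\tilde\gamma=\tilde g(0)$.

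*Each cluster with $j=l-k\neq0$ and $r_j\ge1$ separates into $r_j$ one-solitons with displacements*

$$
\Delta=\frac1\beta\ln\Big[\frac{l!}{k!}|\gamma T|^{k-l}\Big]+\frac1\beta\ln\Big[\frac{l'!}{k'!}\Big|\frac{j\tilde\gamma}{\beta}\ln|T|\Big|^{k'-l'}\Big],\qquad k'+l'=r_j-1.\tag{4.9}
$$

*The error in the field is $O((\ln|T|)^{-1/2})$, uniformly on $I_j$.*

To derive this, put $\Lambda=\ln|T|$. We apply (4.4) to the module of the cluster, with $1$ and $\tilde g$ in place of $m$ and $g$, and with

$$
(a,b)=(a_j,b_j),\qquad\tau=Y,\qquad\nu=c_j(\gamma T)^je^{\theta(\alpha)},\qquad H=(g/\gamma)^j.
$$

Now $A$ is a constant, and $|Y|\ge\Lambda/(2\beta)$ on $I_j$. Denote the new index by $j'=l'-k'$, with $|j'|\le r_j$. Then $|\nu_{j'}|$ is a constant multiple of $e^{\eta_j}|Y|^{j'}$.

For $|j'|<r_j$ consider the subinterval $|\eta_j+j'\ln\Lambda|\le\frac12\ln\Lambda$. There $Y=-j\Lambda/\beta+O(\ln\Lambda)$ and $|\nu_{j'}|^{\pm1}\le C\Lambda^{1/2}$, so (4.4) is $O(\Lambda^{-1/2})$. Replacing $Y^{j'}$ by $(-j\Lambda/\beta)^{j'}$ rescales the first component of the approximating module by $1+O(\Lambda^{-1}\ln\Lambda)$. This moves it by a distance $O(\Lambda^{-1}\ln\Lambda)$.

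If $k'+l'=r_j$, the approximant is a periodic background. If $k'+l'=r_j-1$, it is the one-soliton with

$$
G=c_j(\gamma T)^j\,(-1)^{k'}\frac{k'!}{l'!}\Big(-\frac{j\tilde\gamma\Lambda}{\beta}\Big)^{j'},
$$

whose displacement is (4.9).

The rest of $I_j$ consists of the two pieces on which $|\eta_j|\ge(r_j-\frac12)\ln\Lambda$. On the piece with $\eta_j<0$,

$$
|\nu_{r_j}|\le Ce^{-|\eta_j|}(\Lambda+|\eta_j|)^{r_j}\le C\Lambda^{1/2}.
$$

We apply (4.4) with $j'=r_j$, using the improved bound where $|\nu_{r_j}|\le1$. It shows that the field is within $O(\Lambda^{-1/2})$ of a periodic background. The other piece is treated in the same way with $j'=-r_j$. This proves (4.9).

## 5. Degenerate kinks on cnoidal waves

We now evaluate the displacements for $\phi^{(0)}=f(T)$, where

$$
f''+\sin f=0,\qquad f'^2+4\sin^2(f/2)=4\varepsilon.
$$

The wave is librational for $0<\varepsilon<1$ and rotational for $\varepsilon>1$. The background used in [4] is the rotational one. Put

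$$
\lambda=e^\zeta,\quad\zeta\in\mathbb R,\qquad c=\cosh^2\zeta,\qquad w=\sin^2(f/2),
$$

and let $\langle\cdot\rangle$ denote the average over a period in $T$.

The matrix $\frac12(U+V)$ generates the $X$-dependence. It is independent of $X$, and its square is $\frac14(c-\varepsilon)$. So $\lambda$ is admissible exactly when $c>\varepsilon$. In the appendix we show that then

$$
p=\sqrt{c-\varepsilon},\qquad q=p\sinh\zeta\cosh\zeta\,\Big\langle\frac1{c-w}\Big\rangle,\qquad q_\zeta=\frac{c-\langle w\rangle}{p}.\tag{5.1}
$$

It follows that $v_\zeta=-\Omega/p^2$, with

$$
\Omega:=pq_\zeta-qp_\zeta=\Big\langle c-w-\frac{c(c-1)}{c-w}\Big\rangle=\Big\langle1-2w+\frac{w(1-w)}{c-w}\Big\rangle.\tag{5.2}
$$

The last form shows that $d\Omega/dc<0$. Whenever $\Omega\ne0$ at $\lambda=\alpha$, formula (4.8) reads

$$
\Delta_{k,l}(T)=\frac1p\ln\Big[\frac{l!}{k!}\Big(\frac{2|\Omega T|}{p}\Big)^{k-l}\Big].\tag{5.3}
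$$

### 5.1 Rotational waves

Here $\varepsilon-w=\varepsilon\operatorname{dn}^2(\sqrt\varepsilon\,T,1/\varepsilon)$, up to a shift of $T$. A shift by half a period turns $\operatorname{dn}^2$ into $(1-1/\varepsilon)\operatorname{dn}^{-2}$. At the band edge $c=\varepsilon$ we therefore get

$$
\Omega=\varepsilon\langle\operatorname{dn}^2\rangle-(\varepsilon-1)\langle\operatorname{dn}^{-2}\rangle=0.
$$

Hence $\Omega<0$ for all admissible real $\alpha$, and *the degenerate kinks always separate according to (5.3)*.

This also accounts for the undisplaced cnoidal solutions of [4]. Their seed is a single Floquet solution, so they are the periodic solutions $\phi^{(0)}_{2,0}$ and $\phi^{(0)}_{0,2}$ of section 3.2. They contain no localized constituent that could be displaced.

### 5.2 Librational waves

Here $w=\varepsilon\operatorname{sn}^2(T,\varepsilon)$, up to a shift of $T$. So $\langle w\rangle=1-E/K$, where $K$ and $E$ are the complete elliptic integrals with parameter $\varepsilon$. Every $\alpha>0$ is admissible. As $c$ runs from $1$ to $\infty$, $\Omega$ decreases strictly from $E/K$ to $2E/K-1$. Consequently:

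*If $2E\ge K$, then (5.3) holds for all $\alpha>0$. If $2E<K$, which is the case for $\varepsilon$ close to $1$, then it holds except at two reciprocal values of $\alpha$. At these values $m=2$ and*

$$
\gamma=\frac{2\Omega_\zeta}{p}\ne0,\qquad\tilde\gamma=\frac{\sinh2\zeta}{p}\ne0.\tag{5.4}
$$

Indeed, the zero of $\Omega$ lies at some $c>1$, where $dc/d\zeta\neq0$, and $d\zeta/dz=2$ at $z=0$. The one-kink velocity, its turning point and the threshold for that turning point were found earlier in [7], in terms of Weierstrass functions.

At these two values section 4.3 applies. For odd $N$ all kinks separate, but neighbours recede like $p^{-1}\ln|T|$ instead of $2p^{-1}\ln|T|$. For even $N$ they form $N/2$ pairs, and each non-central pair opens like $2p^{-1}\ln\ln|T|$. If $N\equiv2\pmod4$, there is a central pair, which stays bound.

For instance, $\phi_{2\alpha}$ is a localized two-kink compound that never separates. The four kinks of $\phi_{4\alpha}$ have the displacements

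$$
\Delta=\pm\frac1p\ln|\gamma T|\pm\frac1p\ln\Big(\frac{|\tilde\gamma|}{p}\ln|T|\Big),\tag{5.5}
$$

with independent signs.

## 6. Conclusions

We have extended the displacement law for degenerate sine-Gordon kinks and breathers from the vacuum to all smooth spatially periodic backgrounds, for any order of degeneracy and with errors uniform in space. A maximum principle gives the Floquet solutions an exact exponent in time, up to a bounded factor. Padé approximation of the resulting exponential then identifies the constituents. The factorials in (1.2) are the leading coefficients of the Padé polynomials, which is why they do not depend on the background.

The logarithmic law is universal across backgrounds once it is written in terms of the derivative of the velocity. It fails exactly at critical spectral parameters. Such parameters occur already on librational cnoidal waves, where they produce permanent compounds and separation on the scale $\ln\ln|T|$.

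Our constants depend on $N$ and $\alpha$, and we have not treated spectral parameters inside a band or at a band edge. It would be interesting to know which orders $m\ge3$ are realized by periodic sine-Gordon backgrounds.

## A. Appendix

**The field (3.4) solves (1.1).** Differentiating $D\Phi f=0$ for $f\in\mathcal S(0)$ shows that $D_x+DU$ and $D_t+DV$ annihilate the datum and its images.

Polynomial division gives $D_x+DU=U'D+D'$, with $U'=\frac\lambda2\sigma_1+U_0$ and $\deg D'<d$. The remainder $D'$ annihilates the data, so it vanishes by (3.3). Likewise put

$$
V'=D(0)VD(0)^{-1}=\frac1{2\lambda}e^{i\phi\sigma_3}\sigma_1.
$$

Then $D_t+DV-V'D$ is a polynomial of degree less than $d$ that annihilates the data, so it vanishes too. Thus $D\Phi$ is a fundamental matrix for $U',V'$.

By symmetry $U_0$ is diagonal. It is traceless because $\det D=\Pi$ is independent of $x$. The $\lambda^{-1}$ term of the zero curvature condition now gives $U_0=\frac i2\phi_x\sigma_3$, and the $\lambda^0$ term gives (1.1).

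**Derivation of (3.5).** By symmetry, the coefficient of $\lambda^i$ in $D$ is a diagonal matrix times $\sigma_1^i$. The first component of $D\Psi$ is therefore $\sum_{i=0}^d\delta_i\psi_i$, where

$$
\delta_0=\delta,\qquad\delta_d=1,\qquad(\psi_0,\psi_1,\psi_2,\dots)=(\psi,\lambda\varphi,\lambda^2\psi,\dots).
$$

It must vanish to order $N$ at the zeros of $\varpi$. These are $d$ linear conditions on $\delta_0,\dots,\delta_{d-1}$, and they are nonsingular by (3.3).

By (2.1), $(2\partial_x)^i\psi$ equals $\psi_i$ plus a combination of $\psi_0,\dots,\psi_{i-1}$ with coefficients independent of $\lambda$. The same holds for $\varphi$ and the sequence $\psi_{i+1}/\lambda$. Cramer's rule gives $\delta=(-|\alpha|)^d\,W[\varphi,\dots]/W[\psi,\dots]$. With $|\delta|=|\alpha|^d$, this turns (3.4) into (3.5).

**The function $q+vp$ is not constant.** The definitions (2.11) make sense locally on all of $\mathbb H\setminus Z$, and both functions change sign under $\mu\to\mu^{-1}$. If $q+vp$ were constant near $\alpha$, the harmonic function $\operatorname{Re}q+v\operatorname{Re}p$ would vanish there, and hence on the connected set $\mathbb H\setminus Z$. Letting $n\to\infty$ in (2.7) would give

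$$
|1+v|\,|\operatorname{Re}p|\le\operatorname{Re}\lambda^{-1},\qquad|1-v|\,|\operatorname{Re}p|\le\operatorname{Re}\lambda.\tag{A.1}
$$

For large real $\lambda$ and $T=0$, the quantity $J=\Psi^\dagger\sigma_1\Psi$ satisfies

$$
J_X\ge(\tfrac\lambda2-C)|\Psi|^2\ge(\tfrac\lambda2-C)J.
$$

Choosing $J(0)>0$ shows that $|\operatorname{Re}p|\ge\frac\lambda2-C$. For small $\lambda>0$, the same argument with $J=\Psi^\dagger e^{i\phi^{(0)}\sigma_3}\sigma_1\Psi$ gives $|\operatorname{Re}p|\ge\frac1{2\lambda}-C$. So (A.1) would force both $v=-1$ and $v=1$.

**Derivation of (4.5).** Repeated integration by parts gives

$$
Q(\xi)e^\xi-P(\xi)=(-1)^k\xi^{k+l+1}\int_0^1e^{\xi s}s^k(1-s)^l\,ds.
$$

**Derivation of (5.1).** The solution $\Psi_+=(\psi,\varphi)^{\mathsf T}$ is an eigenvector of $\frac12(U+V)$ with eigenvalue $p/2$. Hence

$$
(\lambda+\lambda^{-1}e^{if})\varphi=(2p-if')\psi.
$$

For $\zeta\ne0$, it follows that $\psi$ does not vanish and $\varphi/\psi$ is periodic in $T$. The equation $\Psi_T=\frac12(U-V)\Psi$ then gives

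$$
\partial_T\ln|\psi|=\frac{p\sinh2\zeta-w_T}{4(c-w)}.
$$

The average of the left-hand side is $q/2$, and the term containing $w_T$ has average zero. This proves the formula for $q$.

Next put $\Gamma(w)=w(w-1)(w-\varepsilon)$, so that $w_T^2=4\Gamma(w)$ and $w_{TT}=2\Gamma'(w)$. For $\zeta>0$ we have $q=\sqrt{\Gamma(c)}\,\langle(c-w)^{-1}\rangle$. Since $\Gamma$ is a monic cubic,

$$
\sqrt{\Gamma(c)}\;\partial_c\frac{\sqrt{\Gamma(c)}}{c-w}-\frac14\partial_T\frac{w_T}{w-c}=\frac{\Gamma'(c)+\Gamma'(w)}{2(c-w)}-\frac{\Gamma(c)-\Gamma(w)}{(c-w)^2}=\frac{c-w}{2}.
$$

Averaging, and using $dc/d\zeta=2\sqrt{c(c-1)}$, gives the formula for $q_\zeta$. It extends to $\zeta<0$ because $q$ is odd. Both formulae extend to $\zeta=0$, when this value is admissible, by continuity.
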